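\documentclass[aps,prl,reprint,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kett}[1]{|#1\rangle\!\rangle}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\vth}{\vec{\theta}}

\begin{document}
\title{Mass-Produced Pauli Gadgets for Variational Quantum Eigensolvers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mid-circuit measurement lowers the cost of an $n$-body Pauli rotation from $2(n-1)$ entangling gates to $n$. We prove that in layered variational circuits this factor of two grows to $n^{1-o(1)}$. If a layer of at least $n$ Pauli rotations is repeated with arbitrary angles, an exact measurement-based protocol uses $n^{1/4+o(1)}$ CZ gates per rotation for $n$ layers, and $2^{\OO(\sqrt{\log n})}$ for sufficiently many layers. For almost all polynomial-size layers, every measurement-free circuit in which each angle enters once needs $\Omega(n/\log n)$ two-qubit gates per rotation, whatever the number of layers and ancillas. The separation is unconditional and its exponent is optimal. The protocol is asymptotic, and uses many ancillas and all-to-all connectivity.
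\end{abstract}
\maketitle

Variational quantum eigensolvers (VQEs) approximate ground states by tuning the angles of a quantum circuit~\cite{peruzzo}. Problem-informed ansatzes often repeat one layer of many-body Pauli rotations, with new angles in each repetition~\cite{wecker}. Product formulas for time evolution have the same form. A basic measure of their cost is the number of entangling gates per rotation.

Measurement-based (MB) methods~\cite{rbb,bb,ferguson} reduce this number. Chan \textit{et al.}~\cite{chan} built VQE circuits from \textit{Pauli gadgets}, which use one measured ancilla and $n$ CZ gates in place of a cascade of $2(n-1)$ CX gates. Later work optimized resource states for commuting and periodic sequences of rotations~\cite{kh,kaldenbach}. Recently, Stephen \textit{et al.}~\cite{stephen} approximately halved the gate count of optimized unitary time-evolution circuits, and demonstrated the benefit on trapped ions. Asymptotically, preparing the resource states by Clifford synthesis~\cite{pmh,ag} gives $\OO(n/\log n)$ gates per rotation. To our knowledge, this is the best bound available for general Pauli strings.

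Here, we answer two questions raised by these results: how cheap a gadget can become in a layered ansatz, and how much of the saving is impossible without measurement.

For the first question, we reduce the cost to $n^{o(1)}$. The layers act one after another, but their resource states are identical and can be prepared together by fast matrix multiplication. The ingredients have precedents. Kretschmer observed that fast matrix multiplication cheapens \textit{parallel} copies of a Clifford operation~\cite{kretschmer}. Gate teleportation~\cite{gc} moves the cost of a Clifford operation into a precomputation~\cite{hm}. Huggins, Khattar and Wiebe used mass-produced resource states for \textit{serial} calls to a data-loading oracle, saving almost a factor of two~\cite{hkw}. For Pauli gadgets the saving is far larger, because the corrections need no entangling gates.

For the second question, we prove that unitary circuits cannot share the cost between layers in this way. Causality forces them to contain many disjoint subcircuits, each of which encodes the commutation relations of a whole layer. Table~\ref{tab} collects the bounds. All results are analytical, and the proofs are in the Supplemental Material (SM).

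\begin{table*}
\caption{\textbf{Two-qubit gates per rotation for $L$ layers of $m$ rotations on $n$ qubits}, with $n\le m\le\mathrm{poly}(n)$ and fixed $\eta>0$. Upper bounds hold for all lists of Pauli strings. Lower bounds hold for almost all lists and concern single-use circuits.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Implementation & Layers & Gates per rotation\\ \hline
CX cascade & any & $\le 2(n-1)$\\
One-ancilla gadget~\cite{chan} & any & $\le n$\\
Resource states from Clifford synthesis~\cite{pmh,ag} & any & $\OO(n/\log n)$\\ \hline
Mass-produced gadgets, Theorem~\ref{thm:upper}(a) & $L\ge n$ & $\OO(n^{1/4+\eta})$\\
Mass-produced gadgets, Theorem~\ref{thm:upper}(b) & $L\ge n^{c(\eta)}$ & $\OO(n^{\eta})$\\
Mass-produced gadgets, Eq.~\eqref{eq:subpoly} & $L\ge L_*(n)$ & $\OO(2^{5\sqrt{\log n}})$\\
Any unitary circuit, Theorem~\ref{thm:lower}(a) & any & $\Omega(n/\log n)$\\
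Any exact dynamic circuit, Theorem~\ref{thm:lower}(b) & $L\ge4$ & $\ge 1/48$
\end{tabular}
\end{ruledtabular}
\end{table*}

\textbf{\textit{Background.}}--- We first fix the ansatz and the cost model. Logarithms are to base two.

\textit{Layered ansatz:} Let $P_1,\dots,P_m\in\{I,X,Y,Z\}^{\otimes n}$, with $m\ge n\ge2$. The ansatz with $L$ layers and $mL$ independent angles is
\begin{equation}
\begin{split}
U(\vth)&=U_L\cdots U_1,\\
U_\ell&=e^{-i\theta_{\ell,m}P_m/2}\cdots e^{-i\theta_{\ell,1}P_1/2}.
\end{split}
\label{eq:ansatz}
\end{equation}

\textit{Circuits:} We count two-qubit gates, which may join any two qubits. The output may appear on any designated $n$ qubits. A \textit{unitary} circuit may use ancillas and discard them at the end. A \textit{dynamic} circuit may also measure single qubits and choose later gates according to the outcomes.

A circuit is \textit{single-use} if each angle $\theta_a$, $a=(\ell,j)$, enters through exactly one gate $RZ(\theta_a)=e^{-i\theta_aZ/2}$, called its \textit{slot}, and nothing else depends on the angles. For a dynamic circuit this must hold along every sequence of outcomes. Cascades, the gadgets of Ref.~\cite{chan}, and circuits obtained by moving between Clifford frames~\cite{schmitz} are all single-use. A native two-qubit Pauli rotation amounts to one slot and two CZs.

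\textit{XOR circuits:} Let $\sigma(N,K)$ be the smallest number such that, for every fixed $N\times N$ matrix $A$ over $\F$, the map $(x_1,\dots,x_K)\mapsto(Ax_1,\dots,Ax_K)$ can be computed with at most $\sigma(N,K)$ two-input XOR gates.

\textbf{\textit{Mass production of Pauli gadgets.}}--- We cut the layer into blocks of $k\le n$ consecutive rotations. To a block with strings $P_1,\dots,P_k$ we assign the state
\begin{equation}
\ket{R}=2^{-(n+k)/2}\sum_{x,y}\ket{x}\ket{y}\,P_k^{y_k}\cdots P_1^{y_1}\ket{x},
\label{eq:resource}
\end{equation}
where $x\in\F^n$ and $y\in\F^k$. The data is teleported into the first register, which takes $n$ CZs. The $k$ qubits of the second register are then measured in bases set by the angles, as in an ordinary gadget. The rotated data appears in the third register, up to a known Pauli byproduct.

The state $\ket{R}$ does not depend on the angles, so it is the same in every layer. It is a stabilizer state on at most $3n$ qubits. Up to local gates it is therefore a graph state, with amplitudes proportional to $(-1)^{x\cdot Ax}$ for a binary matrix $A$. To imprint these signs on $K$ copies, it suffices to multiply $A$ by $K$ vectors coherently. For every batch size $K\le L$, the number $f$ of CZs per rotation, including all preparation, then satisfies (see SM)
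\begin{equation}
f\le16\left[\frac{\sigma(3n,K)}{nK}+1\right].
\label{eq:master}
\end{equation}
Bounding $\sigma$ gives our first result.

\begin{theorem}\label{thm:upper}
For every list of strings, $U(\vth)$ has an exact, deterministic, single-use dynamic circuit with at most $fmL$ CZ gates, where $f$ can be taken as follows.

(a) For every fixed $\eta>0$ and every $L$,
\[f=\OO\big(n/\min(L,n)^{3/4-\eta}\big).\]

(b) For every integer $q\ge2$ with $L\ge(3qn)^{2q}$,
\[f=\OO\big(q^2n^{3/\log q}\big),\]
with an absolute implied constant.
\end{theorem}

Part (a) uses the recent bound $9/4$ on the matrix multiplication exponent~\cite{openai}, which holds over every field~\cite{abz}. Part (b) is independent of that bound and follows from an elementary construction. With $q=\lceil2^{3/\eta}\rceil$, it gives $f=\OO(n^\eta)$ for polynomially many layers. With $q=2^{\lceil\sqrt{\log n}\rceil}$, it gives
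\begin{equation}
f=\OO\big(2^{5\sqrt{\log n}}\big)\quad\text{for }L\ge L_*(n),
\label{eq:subpoly}
\end{equation}
where $L_*(n)=(3qn)^{2q}=2^{n^{o(1)}}$.

The protocol uses $\OO(Km+\sigma(3n,K))$ qubits. This is polynomial in $m$ for part (a), and for part (b) at fixed $q$. The feedforward takes $\OO(n)$ classical bit operations per rotation.

\textbf{\textit{Necessity of measurement and feedforward.}}--- The resource states are prepared unitarily, so one might hope to remove the measurements altogether. Our second result excludes this for all single-use circuits. We measure accuracy by the process fidelity, i.e.\ the overlap $\bra{u}\rho\ket{u}$ of the circuit's Choi state $\rho$ with the Choi state $\ket{u}$ of the target.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. Let $n$ be sufficiently large, let $n\le m\le2^{\sqrt n}$, and draw $P_1,\dots,P_m$ independently and uniformly. With probability $1-2^{-\Omega(n)}$, both statements below hold for all $L\ge1$.

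(a) A single-use unitary circuit that implements $U(\vth)$ with process fidelity at least $0.99$ for all $\vth$ has at least
\[c\,mL\,n/\log m\]
two-qubit gates. Its fixed gates may be arbitrary, and it may use any number of ancillas in any angle-independent initial state.

(b) An exact single-use dynamic circuit, with ancillas starting in $\ket{0}$, uses at least $mL/12-n/4$ two-qubit gates.
\end{theorem}

Part (a) holds even if the unitary circuit is given every resource state for free. The proof has three steps. First, the slots of anticommuting rotations must be causally connected, in the order prescribed by Eq.~\eqref{eq:ansatz}. Second, call the gates lying causally between slots of one layer its \textit{window}. The causal order makes the windows of non-adjacent layers disjoint. Third, one window and the state entering it determine which pairs of strings commute. These relations contain $\Omega(mn)$ random bits, whereas a window with $g\ge m$ gates and its input hold only $\OO(g\log g)$ bits. A dynamic circuit escapes the argument because its classical controller stores the commutation relations.

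For $m=\mathrm{poly}(n)$, $L\ge L_*(n)$ and almost all lists, the optimal exact single-use gate counts therefore obey
\begin{equation}
n^{1-o(1)}\le\frac{S_{\mathrm{unitary}}}{S_{\mathrm{dynamic}}}\le96\,n.
\label{eq:ratio}
\end{equation}
The upper bound combines the cascade with Theorem~\ref{thm:lower}(b). Polynomially many layers suffice for a ratio $n^{1-\eta}$. By Theorem~\ref{thm:upper}(a), the ratio already diverges for $L=\lceil\log^2n\rceil$. We now describe three settings to which the results apply.

\textit{Random Pauli Hamiltonians:} Sums of polynomially many uniformly random Pauli strings have been proposed as a test case for quantum algorithms that prepare low-energy states~\cite{chen}. Their Hamiltonian variational ansatz is Eq.~\eqref{eq:ansatz} with exactly the distribution of Theorem~\ref{thm:lower}, so both theorems apply.

\textit{Real-time evolution:} A product formula of fixed order repeats one list of strings, even when the coefficients depend on time. Theorem~\ref{thm:upper} reduces the cost of a step with $m$ rotations to $mn^{o(1)}$ CZs when there are at least $L_*(n)$ steps, and adds no error. Theorem~\ref{thm:lower} makes no claim here, because the angles are not independent.

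\textit{Graph-based ansatzes:} A fixed Clifford operation can be absorbed into Eq.~\eqref{eq:resource}. A repeated layer consisting of CZs on an arbitrary graph, followed by tunable local rotations, thus costs $\OO(nf)$ CZs, although the graph may have order $n^2$ edges.

\textbf{\textit{Conclusions and Outlook.}}--- In layered circuits, the factor-of-two advantage of Pauli gadgets extends to a factor $n^{1-o(1)}$ over every measurement-free single-use circuit. For the same typical lists, no larger exponent is possible.

The result has several limits. It gives up the single ancilla of Ref.~\cite{chan}, and its constants are too large for present devices. It brings no gain for strings of bounded weight, and we have not analyzed noise, which joint preparation may spread across copies. The lower bound concerns random lists and single-use circuits. We do not know whether it survives when angles are reused. It also remains open whether a constant number of CZs per rotation is attainable, and how many ancillas a polynomial saving requires.

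\onecolumngrid
\clearpage
\setcounter{secnumdepth}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material for: Mass-Produced Pauli Gadgets for Variational Quantum Eigensolvers}
\end{center}

Sections~\ref{sec:pattern} and~\ref{sec:mass} construct the protocol and prove Theorem~\ref{thm:upper}. Sections~\ref{sec:unitary} and~\ref{sec:dynamic} prove the two parts of Theorem~\ref{thm:lower}.

\section{Measurement pattern for a block of gadgets}\label{sec:pattern}

The following pattern combines gate teleportation~\cite{gc} with the usual adaptation of measurement angles~\cite{rbb,bb}. Equivalent encodings of rotation sequences appear in Refs.~\cite{kaldenbach,stephen}.

\begin{lemma}\label{lem:consume}
One copy of $\ket{R}$ and $n$ CZ gates implement $e^{-i\theta_kP_k/2}\cdots e^{-i\theta_1P_1/2}$ exactly and deterministically, with one slot per angle.
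\end{lemma}

\begin{proof}
Let $\ket{\psi}$ be the data. Measure each data qubit and the corresponding qubit of the first register of $\ket{R}$ in the Bell basis. This takes one CZ per pair and leaves
\begin{equation}
2^{-k/2}\sum_y\ket{y}\,P_k^{y_k}\cdots P_1^{y_1}F_0\ket{\psi},
\end{equation}
where the Pauli operator $F_0$ is determined by the outcomes. For $j=1,\dots,k$ in turn, apply $e^{-i\varphi_jX/2}$ to qubit $j$ of the second register and measure it in the $Z$ basis, with outcome $s_j$. Since
\begin{equation}
\sum_{y\in\{0,1\}}\bra{s}e^{-i\varphi X/2}\ket{y}\,P^y=\cos(\varphi/2)P^s-i\sin(\varphi/2)P^{s+1}=P^se^{-i\varphi P/2},
\end{equation}
the third register ends in $P_k^{s_k}e^{-i\varphi_kP_k/2}\cdots P_1^{s_1}e^{-i\varphi_1P_1/2}F_0\ket{\psi}$.

Put $F_j=P_j^{s_j}F_{j-1}$. Choose $\varphi_j=\theta_j$ if $P_j$ commutes with $F_{j-1}$, and $\varphi_j=-\theta_j$ otherwise. This choice uses only earlier outcomes, and it gives $e^{-i\varphi_jP_j/2}F_{j-1}=F_{j-1}e^{-i\theta_jP_j/2}$. By induction, the output is $F_k$ times the desired state. One-qubit gates remove $F_k$. Finally, $e^{\mp i\theta_jX/2}$ is the slot $RZ(\theta_j)$ conjugated by a one-qubit Clifford gate.
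\end{proof}

Each commutation test and each update of $F_j$ takes $\OO(n)$ bit operations. If a fixed Clifford operation $D$ is applied to the third register of $\ket{R}$, the same pattern implements the block followed by $D$, with Pauli byproduct $DF_kD^\dagger$. Because the byproduct is removed after every block, arbitrary gates may be inserted between blocks.

\section{Mass production --- methods and gate counts}\label{sec:mass}

\textit{\underline{Stabilizer states.}} We first turn an XOR circuit into a preparation circuit, in the spirit of Ref.~\cite{kretschmer}.

\begin{lemma}\label{lem:states}
$K$ copies of any $N$-qubit stabilizer state can be prepared with $4\sigma(N,K)+NK$ CZ gates and $\sigma(N,K)$ work qubits, which return to $\ket{0}$.
\end{lemma}

\begin{proof}
Every stabilizer state is a graph state up to one-qubit Clifford gates~\cite{vdn}. A graph state equals $2^{-N/2}\sum_x(-1)^{x\cdot Ax}\ket{x}$, where $A$ is the strictly upper triangular part of the adjacency matrix.

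Start from $\ket{+}^{\otimes NK}$, with basis labels $x_1,\dots,x_K$. Run an XOR circuit for $(Ax_1,\dots,Ax_K)$, writing the result of each XOR into a new work qubit with two CXs. For all $r$ and $i$, apply a CZ between the qubits holding $(x_r)_i$ and $(Ax_r)_i$, and omit it if the latter is identically zero. These qubits are different because $A_{ii}=0$. Then reverse the CXs. This clears the work qubits and leaves the phase $\prod_r(-1)^{x_r\cdot Ax_r}$. Each CX costs one CZ.
\end{proof}

\textit{\underline{Multiplying one matrix by many vectors.}} It is known that a matrix can be applied to sufficiently many vectors with $N^{1+o(1)}$ operations per vector~\cite{lr}. We need an explicit count that includes additions and is uniform in the parameters. The derivation below follows the ideas of trilinear aggregation~\cite{pan} and of the Coppersmith--Winograd construction~\cite{cw}.

\begin{lemma}\label{lem:xor}
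For all integers $N,q\ge2$ there is a $K\le(qN)^{2q}$ such that $\sigma(N,K)\le40\,q^2N^{1+3/\log q}K$.
\end{lemma}

\begin{proof}
Let $E$ be a vector space over $\F$. Let $A$ be a $q\times q$ array of linear maps $A(\alpha,\beta)$ on $E$, with $1\le\alpha,\beta\le q$, and set $A(\alpha,\beta)=0$ if $\alpha=0$ or $\beta=0$. Put
\begin{equation}
B=q^{2q-1},\qquad G=(q+1)^{2q},\qquad\text{so that}\qquad\frac{G}{qB}=(1+1/q)^{2q}<8.
\end{equation}
We first apply $A$ to $B$ vectors in $E^q$, using $G$ applications of fixed maps on $E$ and at most $4qG$ additions in $E$.

Consider the grid of $G$ points $(\mathbf i,\mathbf j)=(i_1,\dots,i_q,j_1,\dots,j_q)\in\{0,\dots,q\}^{2q}$. Divide the input vectors into $q$ groups of $q^{2q-2}$ vectors. In group $w$, label each vector by the $2q-2$ coordinates other than $i_w$ and $j_w$, and label its components by $j_w$. All these labels range over $\{1,\dots,q\}$. Group $w$ is then an $E$-valued array $x_w(\mathbf i,\mathbf j)$ that does not depend on $i_w$.

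Extend $x_w$ to the whole grid so that
\begin{equation}
x_w=0\ \text{ if }i_u=0\text{ for some }u\ne w,\qquad\qquad\sum_{j_v=0}^{q}x_w=0\ \text{ for every }v.
\label{eq:extend}
\end{equation}
The second condition is met by appending a parity entry at $j_v=0$, for $v=1,\dots,q$ in turn. Each appended slice is a sum of slices obeying the earlier parity conditions, so those conditions are preserved. Now compute
\begin{equation}
x=\sum_{u=1}^qx_u,\qquad
z=\Big[\sum_{v=1}^qA(i_v,j_v)\Big]x,\qquad
z_w=\sum_{j_w=0}^qz,\qquad
y_w=\Big(\prod_{u\ne w}\Delta_u\Big)z_w,
\end{equation}
where the commuting difference operators are $\Delta_ug=g+g|_{i_u=0}$.

For $v\ne w$, the map $A(i_v,j_v)$ does not depend on $j_w$, so its contribution to $z_w$ vanishes by the parity condition. Hence
\begin{equation}
z_w=\sum_{u=1}^q\sum_{j_w=1}^qA(i_w,j_w)\,x_u.
\end{equation}
A term with $u\ne w$ does not depend on $i_u$ and is annihilated by $\Delta_u$. The term with $u=w$ is unchanged by each of the difference operators, by the first condition in Eq.~\eqref{eq:extend}. Thus $y_w=\sum_{j_w=1}^qA(i_w,j_w)x_w$. Its entries with nonzero labels are the required products for group $w$.

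Computing $z$ applies one fixed map at each grid point. Computing $x$ takes at most $qG$ additions, as does computing all the $z_w$. Each of the arrays $x_w$ and $z_w$ has $G/(q+1)$ entries. The extensions and the differences each make at most $q$ passes over $q$ such arrays, so each takes at most $qG$ additions. The total is at most $4qG$ additions.

We now recurse. View a $q^t\times q^t$ matrix as a $q\times q$ array of blocks, and let $E$ be the space of $q^{t-1}\times B^{t-1}$ binary matrices. Every fixed map above is then multiplication by a known $q^{t-1}\times q^{t-1}$ matrix. Therefore $\sigma_t=\sigma(q^t,B^t)$ satisfies
\begin{equation}
\sigma_0=0,\qquad\sigma_t\le G\sigma_{t-1}+4qG(qB)^{t-1}.
\end{equation}
For $\tau_t=\sigma_t/(qB)^t$ this gives $\tau_t\le8\tau_{t-1}+32q$, and so $\tau_t\le5q\,8^t$. Take $t=\lceil\log N/\log q\rceil$, pad the matrix with zeros, and set $K=B^t$. Then $q^t\le qN$ and $8^t\le8N^{3/\log q}$. It follows that $K\le(qN)^{2q}$ and $\sigma(N,K)/K\le q^t\tau_t\le40q^2N^{1+3/\log q}$.
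\end{proof}

\textit{\underline{Proof of Theorem~\ref{thm:upper}.}} The state $\ket{R}$ arises from Bell pairs and $\ket{+}$ states through controlled Pauli strings, so it is a stabilizer state. A layer has $\lceil m/n\rceil\le2m/n$ blocks. Prepare $K$ copies of each block's state by Lemma~\ref{lem:states}, execute $K$ layers by Lemma~\ref{lem:consume}, and repeat. For $K\le L$, at most $K\lceil L/K\rceil\le2L$ copies of each state are made. The number of CZs is at most
\begin{equation}
\frac{2m}{n}\cdot2L\cdot\left[\frac{4\sigma(3n,K)}{K}+3n+n\right],
\end{equation}
which is Eq.~\eqref{eq:master}. Reusing measured qubits and work qubits gives the qubit count stated in the main text.

Part (b) follows from Lemma~\ref{lem:xor} with $N=3n$.

For part (a), we use that the matrix multiplication exponent over $\F$ is at most $9/4$ (Ref.~\cite{abz}, Theorem 1.2 with $a=b=c=1$). Thus two $K\times K$ binary matrices can be multiplied by a bilinear algorithm with $\OO(K^{9/4+\eta})$ operations. Each product in such an algorithm has one factor that depends only on the first matrix. When that matrix is fixed, the factor is $0$ or $1$, and only XOR gates remain. Take $K=\min(L,n)$ and split $A$ into $\lceil3n/K\rceil^2$ blocks of size $K\times K$. This gives $\sigma(3n,K)=\OO(n^2K^{1/4+\eta})$, and Eq.~\eqref{eq:master} gives $f=\OO(nK^{-3/4+\eta})$.\hfill$\square$

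\section{Unitary circuits --- lower bound}\label{sec:unitary}

\textit{\underline{Typical lists.}} Call a list \textit{typical} if its strings are distinct, none is the identity, and for all $i,k$ (possibly equal) at least three strings of the list anticommute with both $P_i$ and $P_k$. A uniform string anticommutes with two given non-identity strings with probability at least $1/4$. By a union bound, a random list fails to be typical with probability at most $m^24^{-n}+m^4(3/4)^{m-4}$. For $n\le m\le2^{\sqrt n}$, this is $2^{-\Omega(n)}$.

\textit{\underline{Setup.}} Fix a typical list and a circuit $C(\vth)$ as in Theorem~\ref{thm:lower}(a), with $S$ two-qubit gates. We may assume that the ancilla state is pure, by adding idle qubits. For $a=(\ell,j)$, write $P_a=P_j$, and let $e_a$ be the corresponding unit vector of angles. Write $a<b$ if rotation $a$ acts before rotation $b$ in Eq.~\eqref{eq:ansatz}. Define the signs $\chi_{ab}$ by $P_aP_b=\chi_{ab}P_bP_a$.

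Let $\ket{\Phi}$ be the normalized maximally entangled state of a reference and $n$ qubits, and put $\kett{M}=(I\otimes M)\ket{\Phi}$. Feed half of $\ket{\Phi}$ into the circuit, and let $V(\vth)$ be the final state of all qubits, including the reference. Let $\gamma(\vth)$ be its partial inner product with $\kett{U(\vth)}$ on the reference and the output. With $\delta=0.1$, the fidelity assumption says that
\begin{equation}
\|\gamma(\vth)\|^2\ge1-\delta^2,\qquad\big\|V(\vth)-\kett{U(\vth)}\gamma(\vth)\big\|\le\delta.
\label{eq:fid}
\end{equation}

Set $v=V(0)$, $\gamma=\gamma(0)$, and $Q_a=iC(\pi e_a)C(0)^\dagger$. The operator $Q_a$ is the Pauli $Z$ at slot $a$, conjugated by the subsequent gates at $\vth=0$. It is a Hermitian unitary that does not act on the reference. We regard the circuit as a directed acyclic graph whose vertices are its gates, including the slots.

\textit{\underline{Causal order and commutation signs.}}

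\begin{lemma}\label{lem:slots}
(i) If $a<b$ and $\chi_{ab}=-1$, the circuit has a directed path from slot $a$ to slot $b$.

(ii) For all $a,b$, we have $\chi_{ab}\,\mathrm{Re}\bra{v}Q_aQ_bQ_aQ_b\ket{v}\ge0.02$.
\end{lemma}

\begin{proof}
We first show that the discarded state depends only weakly on a single angle. Let $\theta_a=0$ and $\vth'=\vth+\pi e_a$, and put $u=\kett{U(\vth)}$ and $u'=\kett{U(\vth')}$. These two vectors are orthonormal, because $P_a$ is traceless.

Since $\theta_a$ has only one slot, setting it to $\pm\pi/2$ produces the state $[V(\vth)\pm V(\vth')]/\sqrt2$. The target is then $(u\pm u')/\sqrt2$. By Eq.~\eqref{eq:fid}, the partial inner product of this state with the orthogonal vector $(u\mp u')/\sqrt2$ has norm at most $\delta$. That inner product equals $[\gamma(\vth)-\gamma(\vth')\pm\xi]/2$, where $\xi=\bra{u}V(\vth')\rangle-\bra{u'}V(\vth)\rangle$. Adding the two choices of sign gives $\|\gamma(\vth)-\gamma(\vth')\|\le2\delta$.

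We have $V(\pi e_a)=-iQ_av$ and $U(\pi e_a)=-iP_a$. For $a<b$, we also have $U(\pi e_a+\pi e_b)=-P_bP_a$. Changing zero, one or two angles therefore yields
\begin{equation}
\big\|v-\kett{I}\gamma\big\|\le\delta,\qquad
\big\|Q_av-\kett{P_a}\gamma\big\|\le3\delta,\qquad
\big\|V(\pi e_a+\pi e_b)+\kett{P_bP_a}\gamma\big\|\le5\delta.
\label{eq:three}
\end{equation}
Let $\tilde P_b$ be the transpose of $P_b$ acting on the reference. It commutes with every $Q_a$ and satisfies $\tilde P_b\kett{M}=\kett{MP_b}$. The first two bounds give $\|Q_bv-\tilde P_bv\|\le4\delta$. Hence $Q_aQ_bv$ is within $4\delta$ of $\tilde P_bQ_av$, and for all $a,b$,
\begin{equation}
\big\|Q_aQ_bv-\kett{P_aP_b}\gamma\big\|\le7\delta.
\label{eq:seven}
\end{equation}

For (i), suppose that there is no such path. The gates can then be scheduled with slot $b$ before slot $a$, so $V(\pi e_a+\pi e_b)=-Q_aQ_bv$. As $P_bP_a=-P_aP_b$, Eqs.~\eqref{eq:three} and~\eqref{eq:seven} give $2\|\gamma\|\le12\delta=1.2$. This contradicts $\|\gamma\|^2\ge0.99$.

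For (ii), Eq.~\eqref{eq:seven} gives $\|Q_aQ_bv-\chi_{ab}Q_bQ_av\|\le14\delta$. Both vectors have unit norm, so squaring yields $\chi_{ab}\,\mathrm{Re}\bra{v}Q_aQ_bQ_aQ_b\ket{v}\ge1-98\delta^2=0.02$.
\end{proof}

\textit{\underline{Windows.}} The window $W_\ell$ consists of the slots of layer $\ell$ and all gates on directed paths between two of these slots.

Let $\ell'\ge\ell+2$, and take any slots $a$ in layer $\ell$ and $b$ in layer $\ell'$. By typicality, some rotation of layer $\ell+1$ anticommutes with both. Lemma~\ref{lem:slots}(i) then gives a path from $a$ to $b$. A gate in $W_\ell\cap W_{\ell'}$ would lie on a path from some such $b$ to some such $a$, which would close a directed cycle. The windows of the odd layers are therefore disjoint. One of them, say $W=W_\ell$, contains
\begin{equation}
g\le2S/L
\label{eq:window}
\end{equation}
two-qubit gates.

No directed path leaves $W$ and returns to it. We may thus schedule the circuit as $C(0)=C_{\mathrm{after}}WC_{\mathrm{before}}$, where $C_{\mathrm{before}}$ contains the gates outside $W$ from which $W$ can be reached. Every qubit used by $W$ meets a two-qubit gate of $W$ or a slot of layer $\ell$, so there are at most $2g+m$ such qubits. Let $\rho$ be their reduced state after $C_{\mathrm{before}}$.

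For a slot $a$ of layer $\ell$, let $W_{<a}$ be the part of $W$ scheduled before it. Put $Z'_a=W_{<a}^\dagger ZW_{<a}$, where $Z$ acts on the qubit of that slot. Then $Q_a=(C_{\mathrm{after}}W)Z'_a(C_{\mathrm{after}}W)^\dagger$. For all $a,b$ in layer $\ell$, Lemma~\ref{lem:slots}(ii) becomes
\begin{equation}
\chi_{ab}\,\mathrm{Re}\,\mathrm{Tr}\big(\rho\,Z'_aZ'_bZ'_aZ'_b\big)\ge0.02.
\label{eq:decode}
\end{equation}

\textit{\underline{A window as a message.}} At $\vth=0$ all slots are identities. After adjacent one-qubit gates are merged, $W$ consists of at most $5(g+m)$ gates and the $m$ marked slots of layer $\ell$. Replace each gate by a unitary from a fixed net, with operator-norm error at most $10^{-3}/[5(g+m)]$. The rounded gates, their positions and the slot labels can be described with $\OO((g+m)\log(g+m))$ bits.

Rounding changes each $Z'_a$ by at most $2\times10^{-3}$. Hence Eq.~\eqref{eq:decode} still holds for the rounded operators, with $0.01$ on the right. Let $O_{ab}$ be the Hermitian part of the rounded product $Z'_aZ'_bZ'_aZ'_b$. The measurement with effects $(I\pm O_{ab})/2$, applied to $\rho$, returns $\chi_{ab}$ with probability at least $0.505$.

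The description and $\rho$ together form a message of $\OO((g+m)\log(g+m))$ qubits. From it, a decoder that does not know the list can recover any one chosen commutation sign with probability at least $0.505$.

\textit{\underline{Proof of Theorem~\ref{thm:lower}(a).}} We finish with the entropy argument for quantum random access codes~\cite{nayak}. Let $d=\lfloor n/2\rfloor$. Except with probability $2^{-n}$, the binary labels of $P_1,\dots,P_d$ are linearly independent. Conditioned on any such choice of these strings, the commutation signs of $P_i$ and $P_j$, for $i\le d<j$, are independent and uniform. They form an array with $D=d(m-d)\ge mn/6$ entries.

Let $g_0=2c\,mn/\log m$, with $c\le1/2$. Call an array \textit{compressible} if it has a message of the above form with $g\le g_0$. Since $g_0+m\le2m^2$, these messages can be padded to a common length of $\mu=\OO(c\,mn+m\log m)$ qubits, with an absolute implied constant.

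Let $\mathcal C$ be the set of compressible arrays, and suppose that it is nonempty. Draw $X$ uniformly from $\mathcal C$, and let $Y$ be its message. The Holevo bound, subadditivity of conditional entropy, and Fano's inequality give
\begin{equation}
\log|\mathcal C|=I(X\!:\!Y)+H(X|Y)\le\mu+\sum_{r=1}^DH(X_r|Y)\le\mu+D\,h(0.505),
\end{equation}
where $h$ is the binary entropy. Put $\kappa=1-h(0.505)>0$. Since $\log m\le\sqrt n$, a sufficiently small constant $c$ ensures $\mu\le\kappa D/2$ for large $n$. At most a fraction $2^{-\kappa D/2}$ of all arrays is then compressible.

With probability $1-2^{-\Omega(n)}$, the list is therefore typical and its array is not compressible. This event does not depend on $L$ or on the circuit. When it occurs, we must have $g>g_0$, and Eq.~\eqref{eq:window} gives $S\ge c\,mLn/\log m$.\hfill$\square$

\section{Dynamic circuits --- lower bound}\label{sec:dynamic}

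We prove Theorem~\ref{thm:lower}(b) for every typical list. Measure all discarded qubits at the end, and fix a sequence of outcomes that occurs at $\vth=0$. Let $S$ be the number of two-qubit gates along it. By exactness, its Kraus operator is $M(\vth)=\beta(\vth)U(\vth)$, with a scalar $\beta(\vth)$ and $\beta(0)\ne0$. The first step in the proof of Lemma~\ref{lem:slots}, with $\delta=0$, shows that $\beta$ is constant on $\{0,\pi\}^{mL}$.

A \textit{segment} is a maximal stretch of one wire without two-qubit gates. Its one-qubit gates and measurement projectors multiply to a $2\times2$ matrix, and $M$ is linear in this matrix. Thus $M(0)$ and the operators $M(\pi e_a)$, for slots $a$ on one segment, span at most four dimensions. They are nonzero multiples of $I$ and of the $P_a$. Hence at most three distinct strings occur on a segment.

Suppose that a segment contains four slots $a_1,\dots,a_4$. Any five $2\times2$ matrices are linearly dependent. There are therefore coefficients $\lambda_0,\dots,\lambda_4$, not all zero, such that
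\begin{equation}
\lambda_0U(\vth)+\sum_{r=1}^4\lambda_rU(\vth+\pi e_{a_r})=0
\label{eq:dep}
\end{equation}
for every $\vth\in\{0,\pi\}^{mL}$ that vanishes on the segment.

Some $\lambda_r$ with $r\ge1$ is nonzero. Let $a=a_r$ be the earliest such slot in the order of Eq.~\eqref{eq:ansatz}. Let $\lambda'$ be the sum of the coefficients of the later slots among the four that carry the string $P_a$. At $\vth=0$, the coefficient of $P_a$ in Eq.~\eqref{eq:dep} gives $\lambda_r+\lambda'=0$. In particular, such a later slot exists.

The $m-1$ rotations that follow $a$ carry all the other strings, and they precede every later occurrence of $P_a$. At least three of them anticommute with $P_a$. So one of these, say $b$, carries a string that does not occur on the segment. At $\vth=\pi e_b$, the coefficient of $P_bP_a$ in Eq.~\eqref{eq:dep} gives $\lambda_r-\lambda'=0$. Thus $\lambda_r=0$, a contradiction. Every segment therefore has at most three slots.

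An ancilla that meets no two-qubit gate cannot carry a slot $a$, since $M(\pi e_a)$ would then be proportional to $M(0)$. The slots thus lie on at most $n+2S$ wires, which have at most $n+4S$ segments. This gives $mL\le3(n+4S)$, as claimed. For $L\ge4$ and $m\ge n$, it implies $S\ge mL/48$, the bound used in Table~\ref{tab} and Eq.~\eqref{eq:ratio}.\hfill$\square$

\end{document}
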